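\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\E}{\mathcal E^\alpha}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Wm}{W_{\mathrm m}}
\newcommand{\Wi}{W_{\mathrm i}}
\newcommand{\tin}{\theta_{\mathrm{in}}}
\newcommand{\tout}{\theta_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\img}{Img}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Sharp stability of optimal traffic plans in the irrigation and mailing problems}
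\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every exponent $\alpha\in(0,1)$, in both the irrigation and the mailing problem, a limit of optimal traffic plans is optimal if and only if its energy is finite. This is automatic when the limit problem has finite cost and mutually singular marginals, even if the approximating energies diverge. A counterexample shows that finite cost alone is not enough.
\end{abstract}

\section{Introduction}

In branched transport, mass moves along a network on which a flow of intensity $m$ costs $m^\alpha$ per unit length, with $\alpha\in(0,1)$. The Eulerian model \cite{Xia03} describes the flow by a $1$-current. The Lagrangian model \cite{MSM03,BCM05,BCM09} describes it by a measure on curves, called a \emph{traffic plan}. In the \emph{irrigation problem} one prescribes the initial and final distributions of mass in $\R^d$. In the \emph{mailing problem} one prescribes their coupling.

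We study whether limits of optimal plans are optimal. For $\alpha>1-1/d$ the answer is yes, by \cite[Proposition 6.12]{BCM09} for irrigation and by \cite{CDM19} for mailing. For smaller exponents the minimal cost is discontinuous. After a partial result in \cite{CDM18}, Colombo, De Rosa and Marchese \cite{CDM21} proved stability of the Eulerian irrigation problem for all $\alpha$. With Pegon and Prouff \cite{CDMPP}, they deduced the Lagrangian statement. Both theorems assume that the limit marginals are mutually singular and that the energies are uniformly bounded. To our knowledge, stability of the mailing problem was open for $\alpha\le 1-1/d$.

\paragraph{Main result}
The precise version of the following statement is Theorem~\ref{main}.

\begin{thm}[Short statement]
Let $\alpha\in(0,1)$ and let $\PP$ be a limit of optimal traffic plans, for the irrigation problem or for the mailing problem.
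\begin{enumerate}[(i)]
\item $\PP$ is optimal if and only if its energy is finite.
\item If the limit problem has finite cost and mutually singular marginals, then $\PP$ is optimal.
\end{enumerate}
\end{thm}

Since the energy is lower semicontinuous, (i) removes mutual singularity from the theorem of \cite{CDMPP} and extends it to the mailing problem. Part (ii) removes the energy bound instead. One cannot remove both: in Theorem~\ref{counter} a limit of optimal plans has infinite energy, although the limit problem is solved by a single segment. That example concerns the irrigation problem, with $\alpha$ close to $1$ and $d$ large. We do not know whether there are such examples in low dimension, or for the mailing problem.

\paragraph{Strategy of the proof}
We do not use Eulerian stability. We call a plan \emph{locally optimal} if nothing is gained by rerouting its curves between finitely many points, the \emph{hubs}. In Section~\ref{sec:local} we show that boundedly many hubs intercept most curves, whatever the energy is. It follows that local optimality passes to the limit. In Section~\ref{sec:proof} we move the hubs towards the endpoints of the curves and recover global optimality. Section~\ref{sec:counter} contains the counterexample.

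Local optimality plays the role that cyclical monotonicity has in the stability of classical optimal transport \cite[Chapter 5]{Vil09}. Keeping the ends of the curves while replacing their middle parts is an idea of \cite{CDM18,CDM21}. The dyadic construction comes from \cite{Xia03}, and necessary conditions for irrigability go back to \cite{DS07}. Lemma~\ref{tame} is a majorizing measure argument in the style of \cite{Tal96}. Trees branching in orthogonal directions were calibrated, in $\ell^2$, in \cite{MM16}.

\section{Preliminaries}

\subsection{Background, notation, and main result}

Let $X\subset\R^d$ be a closed ball. By scaling we assume that its diameter is $1$. Up to Section~\ref{sec:proof}, $C$ denotes constants depending only on $\alpha$ and $d$, and
\[
p=\frac1{1-\alpha},\qquad \kappa=\frac{1-\alpha}d,\qquad a=1-\alpha-\kappa .
\]
We write $|\nu|$ for the mass of a measure $\nu$. A \emph{coupling} is a finite positive measure $\pi$ on $X\times X$, and $\pi^-,\pi^+$ are its marginals.

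Let $\mathrm{Lip}_1$ be the compact space of $1$-Lipschitz curves $\gamma:\R_+\to X$, with locally uniform convergence. Let $T_\infty(\gamma)$ be the time after which $\gamma$ is constant, and put $\int_\gamma g=\int g(\gamma)|\gamma'|\dd t$. A \emph{traffic plan} is a finite positive measure $\PP$ on $\mathrm{Lip}_1$ with $\int T_\infty\dd\PP<\infty$. We attach to it:
\begin{itemize}
\item the coupling $\pi_\PP$, which is the image of $\PP$ under $\gamma\mapsto(\gamma(0),\gamma(\infty))$;
\item the multiplicities $\theta(z)=\PP(\{z\in\img\gamma\})$ and $\Theta(z)=\int\#\gamma^{-1}(z)\dd\PP$;
\item the energy $\E(\PP)=\int\!\int_\gamma\theta^{\alpha-1}\dd\PP$.
\end{itemize}
The mailing cost $\Wm(\pi)$ is the infimum of $\E$ over plans with coupling $\pi$. The irrigation cost $\Wi(\pi)\le\Wm(\pi)$ is the infimum over plans with marginals $\pi^\pm$. We fix one of the two problems and write $W$ for its cost. A plan is \emph{optimal} if $\E(\PP)=W(\pi_\PP)<\infty$.

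The \emph{common part} of $\pi$ is $\pi^-\wedge\pi^+$ in the irrigation problem. In the mailing problem it is the marginal of the restriction of $\pi$ to the diagonal. A measure is \emph{$\sigma$-irrigable} if it is a countable sum of measures that can each be moved to a Dirac mass with finite energy. Atomic measures are $\sigma$-irrigable, and so are all measures if $\alpha>1-1/d$.

\begin{thm}[Stability]\label{main}
Let $\alpha\in(0,1)$. Let $\PP_n$ be optimal traffic plans converging weakly-$\star$ to $\PP$, with
\begin{equation}\label{stop}
\sup_n\int T_\infty\dd\PP_n<\infty .
\end{equation}
Then $\pi_{\PP_n}$ converges weakly-$\star$ to $\pi=\pi_\PP$, and the following hold.
\begin{enumerate}[(i)]
\item $\PP$ is optimal if and only if $\E(\PP)<\infty$. This is the case if $\liminf_n\E(\PP_n)<\infty$.
\item If $W(\pi)<\infty$ and the common part of $\pi$ is $\sigma$-irrigable (for instance zero), then $\PP$ is optimal.
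\end{enumerate}
Condition \eqref{stop} is automatic if the curves are parametrized by arc length.
\end{thm}

\begin{thm}[Sharpness]\label{counter}
For every $\alpha<1$ close enough to $1$ there are a dimension $d$ and optimal plans $\PP_n$ for the irrigation problem, parametrized by arc length, which converge to a plan $\PP$ with $\E(\PP)=\infty$. The marginals of $\PP$ have the form $\mu+\delta_{o'}$ and $\mu+\delta_o$, so that $\Wi(\pi_\PP)\le|o-o'|$.
\end{thm}

\subsection{Known facts on the costs}

We use the following results; see \cite[Chapters 3 and 4]{BCM09}, \cite{PS06,Peg17} and \cite[Section 3]{CDM18}.
\begin{enumerate}[(K1)]
\item The set $\{\theta>0\}$ is $1$-rectifiable. A plan is called \emph{rectifiable} if almost every curve has zero length outside this set, which holds if the energy is finite. In that case $\int\!\int_\gamma g\dd\PP=\int g\,\Theta\dd\HH$ for Borel $g\ge0$.
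\item If $W(\pi)<\infty$, there is an optimal plan. Every optimal plan satisfies $\Theta=\theta$ $\HH$-a.e., so its energy is $\int\theta^\alpha\dd\HH$.
\item $\Wi(\pi)$ is the least $\alpha$-mass $\int|\vec\theta|^\alpha\dd\HH$ of a rectifiable current $\vec\theta\,\HH$ with boundary $\pi^+-\pi^-$. If it is finite and $\pi^-\perp\pi^+$, there is an optimal plan whose curves pass through $\HH$-a.e.\ point with a common orientation.
\end{enumerate}

The energy is subadditive under sums and concatenations of plans, because these operations only increase multiplicities. The $\alpha$-mass is subadditive too. Restricting an optimal plan (mailing) or subtracting currents (irrigation) gives, for $\pi'\le\pi$,
\begin{equation}\label{remove}
\Wm(\pi')\le\Wm(\pi),\qquad W(\pi')\le W(\pi)+\Wm(\pi-\pi').
\end{equation}
For maps $x,y$ from a finite measure space to $X$, let $W(x,y)$ be the cost of the image measure under $(x,y)$. Concatenating curves, or adding currents, gives
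\begin{equation}\label{move}
W(x',y')\le W(x,y)+\Wm(x,x')+\Wm(y,y').
\end{equation}

\subsection{Dyadic estimates}

Let $\DD_j$ be the family of half-open dyadic cubes of side $2^{-j}$. Let $c_j(x)\in\DD_j$ be the cube containing $x$, and let $3c$ be the union of $c$ and its neighbours. Put
\[
\NN_k(\nu)=\sum_{j\ge k}2^{-j}\sum_{c\in\DD_j}\nu(c)^\alpha .
\]
Choose a point of $X$ in each cube that meets $X$, and let $x^j$ be the point chosen in $c_j(x)$. If $x$ has law $\nu$, the polygonal curves through $\dots,x^{k+1},x^k$ show that
\begin{equation}\label{climb}
\Wm(x,x^k)\le C\NN_k(\nu).
\end{equation}

\begin{lem}\label{dyadic}
\begin{enumerate}[(a)]
\item If $|x-y|\le2^{-k}$ for $\pi$-a.e.\ $(x,y)$, then $\Wm(\pi)\le C(\NN_k(\pi^-)+\NN_k(\pi^+))$.
\item If $|\nu|\le1$ and $\nu$ consists of at most $N$ atoms, lying in at most $n$ cubes of $\DD_k$, then $\NN_k(\nu)\le C2^{-k}n^\kappa N^a$.
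\end{enumerate}
\end{lem}

\begin{proof}
For (a), use \eqref{climb} at both ends and join $x^k$ to $y^k$ by a segment. Each cube is joined to at most $3^d$ cubes. For (b), H\"older's inequality gives
\[
\sum_{c\in\DD_j}\nu(c)^\alpha\le\min\{N,n2^{(j-k)d}\}^{1-\alpha}\le N^an^\kappa2^{(j-k)(1-\alpha)}.\qedhere
\]
\end{proof}

\begin{lem}\label{wolff}
If $\E(\QQ)<\infty$, the marginals of the restriction of $\QQ$ to nonconstant curves are countable sums of measures with finite $\NN_0$. Hence every $\sigma$-irrigable measure is such a sum.
\end{lem}

\begin{proof}
It suffices to show that $\NN_0(\xi)<\infty$, where $\xi$ is the initial marginal of the curves of diameter at least $2^{-j_0}$. Fix $t>0$. Let $j(x)$ be the least $j\ge j_0$ with $\xi(3c_j(x))\le t$, or $\infty$ if there is none. Follow each curve from its origin $x$ until it reaches distance $2^{-j(x)-1}$.

Among the origins of those arcs that contain a given point, pick $x_1$ with minimal $j(x_1)$. All the others lie in $3c_{j(x_1)}(x_1)$. So the arcs have multiplicity at most $\min\{\theta_\QQ,t\}$, and
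\[
\int\sum_{j\ge j_0}2^{-j}\mathbf 1_{\{\xi(3c_j(x))\le t\}}\dd\xi(x)\le2\int2^{-j(x)}\dd\xi(x)\le4\int\min\{\theta_\QQ,t\}\dd\HH .
\]
Integrating against $t^{\alpha-2}\dd t$ gives $\sum_{j\ge j_0}2^{-j}\sum_{c\in\DD_j}\xi(c)\xi(3c)^{\alpha-1}\le C\E(\QQ)$. We now use the elementary inequality
\begin{equation}\label{young}
s^\alpha\le s\,r^{\alpha-1}+r^\alpha\qquad(s,r\ge0)
\end{equation}
with $s=\xi(c)$ and $r=\eps\xi(3c)$, where $3^d\eps^\alpha=1/2$. Since $\sum_c\xi(3c)^\alpha\le3^d\sum_c\xi(c)^\alpha$, we obtain $\sum_c\xi(c)^\alpha\le C\sum_c\xi(c)\xi(3c)^{\alpha-1}$ in each generation.
\end{proof}

\section{From optimal plans to locally optimal limits}\label{sec:local}

By homogeneity we consider plans of mass $1$. We represent them as laws of maps $\omega\mapsto\gamma_\omega$ on $\Omega=[0,1]^2$, with Lebesgue measure $|\cdot|$, and we call the points $\omega$ \emph{particles}. The map depends only on the first coordinate, so every measure $\PP'\le\PP$ is represented by a subset of $\Omega$.

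\subsection{Cuts}

A \emph{cut} consists of a measurable set $A\subset\Omega$ and measurable finite times $s_\omega\le t_\omega$, for $\omega\in A$, such that $\gamma_\omega(s_\omega)$ and $\gamma_\omega(t_\omega)$ take finitely many values. These values are the \emph{hubs}. Let $\sigma$ be the image of Lebesgue measure on $A$ under $(\gamma_\omega(s_\omega),\gamma_\omega(t_\omega))$.

The \emph{inner part} of a curve is its restriction to $[s_\omega,t_\omega]$. Its \emph{outer part} is its restriction to $[0,s_\omega]\cup[t_\omega,\infty)$, or the whole curve if $\omega\notin A$. Let $\tin(z)$ and $\tout(z)$ be the measures of the sets of particles whose inner, respectively outer, part contains $z$.

\begin{dfn}
A plan is \emph{locally optimal} if it is rectifiable, $\Theta=\theta$ holds $\HH$-a.e., and every cut satisfies
\begin{equation}\label{cut}
\int(\theta^\alpha-\tout^\alpha)\dd\HH\le W(\sigma).
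\end{equation}
\end{dfn}

The energy may be infinite here. If $\Theta=\theta$ a.e., then $\theta=\tin+\tout$ a.e., and the length of almost every curve equals the $\HH$-measure of its image.

Optimal plans are locally optimal. Indeed, in the mailing problem we replace the inner parts by the curves of an optimal plan for $\sigma$. In the irrigation problem we add an optimal current for $\sigma$ to the current of the outer parts. In both cases the competitor costs at most $\int\tout^\alpha\dd\HH+W(\sigma)$.

\subsection{Existence of hubs}

\begin{lem}\label{hubs}
Let $\PP$ be rectifiable, $S\subset X$ Borel and $\delta>0$. Let $(I_\omega)_{\omega\in A}$ be a measurable family of closed arcs of the curves $\gamma_\omega$. There is a set $H\subset S$ with $\#H\le1/\delta$ such that $U=\{\omega\in A:I_\omega\cap H=\emptyset\}$ satisfies
\[
\int_U\HH(I_\omega\cap S)\dd\omega\le\int_S\min\{\theta,\delta\}\dd\HH .
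\]
\end{lem}

\begin{proof}
Start with $H=\emptyset$. As long as some $z\in S$ satisfies $|\{\omega\in U:z\in I_\omega\}|\ge\delta$, add it to $H$. Each step reduces $|U|$ by at least $\delta$. When the process stops, apply Fubini's theorem.
\end{proof}

The next estimate does not involve the energy.

\begin{prp}\label{thin}
Let $\PP$ be locally optimal and $S\subset X$ Borel. Suppose that $\Wm(\sigma)\le G_0+G_1N^a$ for every $N$ and every coupling $\sigma$ of mass at most $1$ among $N$ points of $S$. Then, for $0<\delta\le1$,
\[
\int_S\min\{\theta,\delta\}\dd\HH\le C(G_0\delta^{1-\alpha}+G_1\delta^\kappa).
\]
In particular, for every closed ball $B$ of radius $\rho\le1/2$,
\begin{equation}\label{ball}
\int_B\min\{\theta,\delta\}\dd\HH\le C\rho\,\delta^\kappa .
\end{equation}
\end{prp}

\begin{proof}
Let $t=2^{-j}$ with $j\ge1$. Put $K=S\cap\{t<\theta\le2t\}$ and $L=\HH(K)$, which is finite because $\int\theta\dd\HH<\infty$. The function $k_\omega=\HH(K\cap\img\gamma_\omega)$ satisfies $\int k_\omega\dd\omega\ge tL$.

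When $k_\omega>0$, take an initial arc and a final arc of $\gamma_\omega$, each with length $k_\omega/4$ in $K$. Apply Lemma~\ref{hubs} to both families, with the set $K$ and the threshold $t/16$. For each family, the particles that miss the hubs contribute at most $tL/4$ to $\int k_\omega\dd\omega$. Cut every particle that meets a hub on both arcs at these two hubs. This cut has at most $32/t$ hubs, and $\int_K\tin\dd\HH\ge tL/4$.

By concavity, $\theta^\alpha-\tout^\alpha\ge\alpha(2t)^{\alpha-1}\tin$ a.e.\ on $K$. So \eqref{cut} yields
\[
L\le C(G_0t^{-\alpha}+G_1t^{\kappa-1}).
\]
Multiply by $\min\{2t,\delta\}$ and sum over $j$. For $S=B\cap X$, Lemma~\ref{dyadic} with $2^{-k-1}<2\rho\le2^{-k}$ allows $G_0=0$ and $G_1=C\rho$.
\end{proof}

Taking $B=X$ and $\delta=1$ shows that the mean length of the curves of an optimal plan is at most $C$. This proves the last assertion of Theorem~\ref{main}.

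\subsection{Passing to the limit}

\begin{thm}\label{closed}
Under the assumptions of Theorem~\ref{main}, with masses normalized to $1$, the plan $\PP$ is locally optimal for a suitable representation on $\Omega$. Moreover $\pi_{\PP_n}\to\pi_\PP$ and $\E(\PP)\le\liminf_n\E(\PP_n)$.
\end{thm}

\begin{proof}
\emph{Step 1 -- Semicontinuity.}
It suffices to argue along subsequences. By \eqref{stop}, the laws of $(\gamma,T_\infty(\gamma))$ under $\PP_n$ are tight. Skorokhod's theorem gives representations for which $\gamma^n_\omega\to\gamma_\omega$ and $T_\infty(\gamma^n_\omega)$ has a finite limit, for a.e.\ $\omega$. Thus $\gamma^n_\omega\to\gamma_\omega$ uniformly on $\R_+$. Hence the couplings converge and, by Fatou's lemma,
\begin{equation}\label{usc}
\limsup_n\theta_n(z_n)\le\theta(z)\quad\text{whenever }z_n\to z .
\end{equation}

We shall use the following fact. Suppose $g_n,g\ge0$ and $\liminf g_n(z_n)\ge g(z)$ whenever $z_n\to z$. Then
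\begin{equation}\label{lsc}
\liminf_n\int_{\gamma^n_\omega}g_n\ge\int_{\gamma_\omega}g,
\end{equation}
also on any fixed time interval. Indeed, the lower semicontinuous envelopes of $\inf_{n\ge m}g_n$ increase with $m$ to a function at least $g$, and length with a lower semicontinuous weight is lower semicontinuous.

Taking $g_n=\theta_n^{\alpha-1}$ gives the inequality for the energies. Taking $g_n=\mathbf 1_{\{\theta_n<\delta\}}$ and using \eqref{ball} gives $\int\!\int_\gamma\mathbf 1_{\{\theta<\delta\}}\dd\PP\le C\delta^\kappa$. So $\PP$ is rectifiable.

\emph{Step 2 -- Approximation of a cut.}
For $x,y\ge0$ put
\[
\Phi(x,y)=\alpha\int_0^1((1-u)x+uy)^{\alpha-1}\dd u .
\]
This function is continuous into $(0,\infty]$ and nonincreasing in both variables. It satisfies $(y-x)\Phi(x,y)=y^\alpha-x^\alpha$. We claim that every cut $(A,s,t)$ of $\PP$ satisfies
\begin{equation}\label{phi}
\int_A\int_{\gamma_\omega|_{[s,t]}}\Phi(\tout,\theta)\dd\omega\le W(\sigma).
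\end{equation}
For a rectifiable plan with $\Theta=\theta$ a.e., this is the same inequality as \eqref{cut}.

We may discard from $A$ the particles with constant inner part. Let $H$ be the set of hubs, and fix small $\eps,\rho>0$. Let $s^\rho$ be the first time after $s$ at which $\gamma_\omega$ is at distance $\rho$ from $\gamma_\omega(s)$. Define $t^\rho<t$ symmetrically. Let $A_\rho\subset A$ be the set where these times exist and $s^\rho<t^\rho$. Let $\tout^\rho$ be the outer multiplicity defined by $(A_\rho,s^\rho,t^\rho)$. As $\rho\downarrow0$, we have $A_\rho\uparrow A$ and $\tout^\rho\downarrow\tout$.

For large $n$ we have $\|\gamma^n_\omega-\gamma_\omega\|_\infty\le\rho/4$ outside a set of measure $\eps$. For the other particles of $A_\rho$, the arcs of $\gamma^n_\omega$ on $[s,s^\rho]$ and on $[t^\rho,t]$ have diameter at least $\rho/2$. They lie in the closed balls of radius $2\rho$ around $\gamma_\omega(s)$ and $\gamma_\omega(t)$ respectively. Apply Lemma~\ref{hubs} to both families, with $S$ the union of these balls. By \eqref{ball} we have $|U|\le C\,\#H\,\delta^\kappa$. This is at most $\eps$ for some $\delta$ \emph{independent of $n$ and $\rho$}.

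We obtain a cut $(A_n,s_n,t_n)$ of $\PP_n$ with at most $2/\delta$ hubs and
\[
A_n\subset A_\rho,\qquad|A_\rho\setminus A_n|\le3\eps,\qquad s\le s_n\le s^\rho,\qquad t^\rho\le t_n\le t .
\]
Joining hubs by segments in \eqref{move} and \eqref{remove}, we get
\[
W(\sigma_n)\le W(\sigma)+\frac{4\rho\,\#H}{\delta}+(\#H)^2(|A\setminus A_\rho|+3\eps)^\alpha=:W_{\rho,\eps}.
\]

\emph{Step 3 -- Proof of the claim.}
As in \eqref{usc}, $\limsup\theta_{n,\mathrm{out}}(z_n)\le\tout^\rho(z)+3\eps$ whenever $z_n\to z$. For $\omega\in A_\rho$, let $J_n(\omega)$ be the integral of $\Phi(\theta_{n,\mathrm{out}},\theta_n)$ along $\gamma^n_\omega|_{[s^\rho,t^\rho]}$. Local optimality of $\PP_n$ gives, for every $M>0$,
\[
\int_{A_\rho}\min\{J_n,M\}\dd\omega\le W_{\rho,\eps}+3\eps M .
\]
By \eqref{lsc} and Fatou's lemma,
\[
\int_{A_\rho}\min\Big\{\int_{\gamma_\omega|_{[s^\rho,t^\rho]}}\Phi(\tout^\rho+3\eps,\theta),\,M\Big\}\dd\omega\le W_{\rho,\eps}+3\eps M .
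\]
Let $\rho\to0$, then $\eps\to0$, then $M\to\infty$. Monotone convergence gives \eqref{phi}.

\emph{Step 4 -- Absence of loops.}
Fix $z\in X$. Cut the curves through $z$ at their first and last visits to $z$ in $[0,T_\infty]$. Then $W(\sigma)=0$ and $\Phi\ge\alpha$. By \eqref{phi}, almost every such curve is constant between these visits. A given curve rests at only countably many points. So Fubini's theorem on $\{\theta>0\}$ gives $\Theta=\theta$ $\HH$-a.e., and \eqref{phi} becomes \eqref{cut}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The case $\PP=0$ is trivial. Otherwise we normalize the masses, and $\PP$ is locally optimal by Theorem~\ref{closed}. In particular $\E(\PP)=\int\theta^\alpha\dd\HH$. Let $\ell_\omega$ be the length of $\gamma_\omega$, which is an integrable function of $\omega$.

\subsection{Limits with finite energy}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
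Suppose $\E(\PP)<\infty$. Given $r>0$, apply Lemma~\ref{hubs} with $S=X$ to the initial and to the final arcs of length $\min\{r,\ell_\omega/3\}$. As $\delta\to0$ we have $\int_U\min\{r,\ell_\omega/3\}\dd\omega\to0$, and hence $\int_U\ell_\omega\dd\omega\to0$. So there are cuts with $\int\tout\dd\HH\le3r$. Since $\tout\le\theta$, dominated convergence gives $\int\tout^\alpha\dd\HH\to0$ as $r\to0$.

The initial outer arcs, the final outer arcs and the uncut curves form three plans. Each has energy at most $\int\tout^\alpha\dd\HH$. By \eqref{move} and \eqref{remove}, $W(\sigma)\le W(\pi)+3\int\tout^\alpha\dd\HH$. Therefore \eqref{cut} gives
\[
\E(\PP)\le W(\pi)+4\int\tout^\alpha\dd\HH\longrightarrow W(\pi).
\]
The converse is part of the definition of optimality. The last assertion of (i) follows from Theorem~\ref{closed}.
\end{proof}

\subsection{Limits without an energy bound}

For (ii) we cannot travel backwards along the outer arcs, since their energy might be infinite. We use the dyadic construction instead.

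Call a Borel set $F\subset X$ \emph{tame} if there is a measure $\xi$ with $\NN_0(\xi)<\infty$ such that the numbers
\[
\eps_k=\sup_{x\in F}\sum_{j\ge k}2^{-j}\xi(c_j(x))^{\alpha-1}
\]
are finite and tend to $0$. Finite unions of tame sets are tame. For $k=0$ the series has $\xi$-integral $\NN_0(\xi)$. So, by Egorov's theorem, every measure with finite $\NN_0$ is carried by countably many tame sets.

Let $F_m$ be the intersection of $X$ with the union of the sets $3c$, over the cubes $c\in\DD_m$ meeting $F$. It contains every point of $X$ within distance $2^{-m}$ of a point of $F$.

\begin{lem}\label{tame}
If $F$ is tame, there are $G<\infty$ and positive numbers $\eta_m\to0$ such that:
\begin{enumerate}[(a)]
\item $\NN_0(\nu)\le G|\nu|^\alpha$ if $\nu$ is carried by $F$;
\item if $|\nu|\le1$ and $\nu$ consists of at most $N$ atoms in $F_m$, then
\[
\NN_m(\nu)\le\eta_m(2^{-mp}N)^a,\qquad\NN_0(\nu)\le G+\NN_m(\nu).
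\]
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in F_m$ there is $x\in F$ with $c_j(x)\subset3c_j(z)$ for all $j\le m$. If $|\nu|\le1$ and $\nu$ is carried by $F_m$, then \eqref{young} with $s=\nu(c)$ and $r=\xi(3c)$ gives
\[
\sum_{j=0}^m2^{-j}\sum_{c\in\DD_j}\nu(c)^\alpha\le\eps_0+3^d\NN_0(\xi)=:G .
\]
This proves the second inequality in (b). It also proves (a), by homogeneity and letting $m\to\infty$.

Every cube $c\in\DD_m$ meeting $F$ has $\xi(c)\ge(2^m\eps_m)^{-p}$. So $F_m$ meets at most $3^d|\xi|(2^m\eps_m)^p$ cubes of $\DD_m$. Since $p\kappa=1/d$ and $pa=1-1/d$, Lemma~\ref{dyadic}(b) gives the first inequality in (b), with $\eta_m=C|\xi|^\kappa\eps_m^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\QQ$ be an optimal plan for the limit problem. The marginal of its constant curves is bounded by the common part of $\pi$. By Lemma~\ref{wolff}, this marginal and $\pi^\pm$ are countable sums of measures with finite $\NN_0$. Fix $\eps>0$.

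\emph{Step 1 -- Reduction to a tame set.}
We find a set $\Omega'\subset\Omega$, with coupling $\pi'$, and a tame set $F$ containing the endpoints of its curves, such that
\begin{equation}\label{reduce}
|\Omega\setminus\Omega'|\le\eps,\qquad W(\pi')\le W(\pi)+\eps .
\end{equation}
For the mailing problem this is immediate, because $\Wm$ is monotone. So consider the irrigation problem.

By Lemma~\ref{hubs} with $\delta\to0$, almost every nonconstant curve of $\QQ$ meets a fixed countable set. Write the marginal of the constant curves as $\sum_i\xi_i$ with $\NN_0(\xi_i)<\infty$. In the $i$-th part, replace the constant curve at $x$ by a loop to $x^{k_i}$ and back. By \eqref{climb}, this adds at most $\eps$ to the energy if the $k_i$ are large enough.

We can now write $\QQ=\sum_i\QQ_i$, where all curves of $\QQ_i$ pass through one point $q_i$ and have their endpoints in one tame set. Let $\mu_i^\pm$ be the marginals of $\QQ_i$. Suppose that $\nu_i^\pm\le\mu_i^\pm$ and $|\nu_i^-|=|\nu_i^+|$ for all $i$. Weight the part of each curve of $\QQ_i$ before $q_i$ by $\frac{\mathrm d\nu_i^-}{\mathrm d\mu_i^-}(\gamma(0))$, and the part after $q_i$ by $\frac{\mathrm d\nu_i^+}{\mathrm d\mu_i^+}(\gamma(\infty))$. The resulting current has boundary $\sum_i(\nu_i^+-\nu_i^-)$ and density at most $\Theta_\QQ$. Its $\alpha$-mass is therefore at most $\int\Theta_\QQ^\alpha\dd\HH\le\E(\QQ)\le W(\pi)+\eps$.

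It remains to find a large part of $\PP$ with marginals of this form, involving finitely many indices. Put
\[
\PP_{ij}=\frac{\mathrm d\mu_i^-}{\mathrm d\pi^-}(\gamma(0))\,\frac{\mathrm d\mu_j^+}{\mathrm d\pi^+}(\gamma(\infty))\,\PP,\qquad m_{ij}=|\PP_{ij}| .
\]
The matrix $(m_{ij})$ is summable and balanced: $\sum_jm_{ij}=|\QQ_i|=\sum_jm_{ji}$. It is classical that such a matrix is a countable positive combination of finite cycles. Indeed, enumerate the cycles and subtract in turn the largest possible multiple of each. The remainder $m''$ is balanced and contains no cycle. If $m''_{ij}>0$, the set of indices reachable from $j$ has no outflow, hence no inflow. So it contains $i$, which produces a cycle. Thus $m''=0$.

Consequently there is a finitely supported balanced matrix $m'\le m$ of total mass at least $1-\eps$. The plan $\sum(m'_{ij}/m_{ij})\PP_{ij}\le\PP$ gives \eqref{reduce}.

\emph{Step 2 -- Hubs near the endpoints.}
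For the particles of $\Omega'$ with $\ell_\omega>2^{1-m}$, consider the initial and the final arcs of length $2^{-m}$. They lie in $F_m$. By Lemmas~\ref{dyadic}(a) and~\ref{tame}(b), Proposition~\ref{thin} applies to $S=F_m$, with $G_0=CG$ and $G_1=C\eta_m2^{-mpa}$. For large $m$, apply Lemma~\ref{hubs} to both families with $\delta=\eta_m2^{-mp}$. Since $p(1-\alpha)=p(a+\kappa)=1$, we get
\[
|U|\le C2^m(G_0\delta^{1-\alpha}+G_1\delta^\kappa)\le C(G\eta_m^{1-\alpha}+\eta_m^{1+\kappa})\longrightarrow0 .
\]
We thus obtain cuts on sets $A_m\subset\Omega'$, with couplings $\sigma_m$. The nonconstant curves of $\Omega'\setminus A_m$ have measure tending to $0$. Each marginal of $\sigma_m$ has at most $1/\delta$ atoms, so $\NN_m(\sigma_m^\pm)\le\eta_m^{1-a}\to0$.

\emph{Step 3 -- Conclusion.}
By Lemma~\ref{tame}(a), $\NN_0(\pi'^\pm)$ is finite, so $\NN_m(\pi'^\pm)\to0$. Each hub is within $2^{-m}$ of the corresponding endpoint. Let $\pi_m$ be the coupling of the endpoints on $A_m$. Then \eqref{move} and Lemma~\ref{dyadic}(a) give $W(\sigma_m)\le W(\pi_m)+o(1)$.

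The coupling $\pi'-\pi_m$ is the sum of a diagonal measure and a measure of mass $o(1)$ on $F\times F$. So $\Wm(\pi'-\pi_m)\to0$ by Lemmas~\ref{dyadic}(a) and~\ref{tame}(a). With \eqref{remove} and \eqref{reduce}, this shows that $\limsup_m W(\sigma_m)\le W(\pi)+\eps$.

Finally, $\tout\le\min\{\theta,\eps+e_m\}$, where $e_m$ is the multiplicity of the outer parts of the particles of $\Omega'$. We have
\[
\int e_m\dd\HH\le2^{1-m}+\int_{\Omega'\setminus A_m}\ell_\omega\dd\omega\longrightarrow0 .
\]
By \eqref{cut} and Fatou's lemma, $\int(\theta^\alpha-\min\{\theta,\eps\}^\alpha)\dd\HH\le W(\pi)+\eps$. Letting $\eps\to0$ gives $\E(\PP)\le W(\pi)$.
\end{proof}

\section{A limit which is not optimal}\label{sec:counter}

We build two infinite trees with the same leaves. At every generation they are far apart compared with the lengths of their edges. One tree collects the mass and the other distributes it. A calibration shows that their finite truncations are optimal.

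The notation of this section is independent of the preceding ones, and we work in $\R^d$, rescaling at the end. We choose $\alpha\in[7/8,1)$ close to $1$, then a large even integer $b$, then $d$. Put $\beta=b^{\alpha-1}$, which is small, and $\beta'=\sqrt{1-\beta^2}$. The letters $c,C$ denote positive constants independent of $\alpha$, $b$ and $d$.

\subsection{Construction of the trees}

We index vertices by words $u$ over $\{1,\dots,b\}$. The length of $u$ is $|u|$ and its parent is $u^-$. Fix an integer $D$ with $\sqrt{D-2}/4-8\ge200$. Two words are \emph{related} if they have a common ancestor at most $D$ generations above each of them. A word counts as its own ancestor.

\begin{lem}\label{trees}
For $d$ large there are a nonincreasing summable sequence $(\lambda_k)$, with $\lambda_0=1$ and $\lambda_{k+D+1}\ge\lambda_k/2$, unit vectors $v_u,e_u$, and points $p_u,p'_u$ with the following properties.
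\begin{enumerate}[(G1)]
\item We have $e_{w(i+b/2)}=-e_{wi}$ for $i\le b/2$, and $v_u=\beta v_{u^-}+\beta'e_u$. For every word $a$, the vector $v_a$ and the vectors $e_{wi}$, with $i\le b/2$ and $w$ at most $D$ generations below $a$, are orthonormal.
\item We have $p_u=p_{u^-}+\ell_uv_u$ and $p'_u=p'_{u^-}+\ell'_uv_u$, with $\ell_u,\ell'_u\in[\lambda_{|u|},2\lambda_{|u|}]$. For the empty word, $p_{u^-}$ and $p'_{u^-}$ stand for two points $o$ and $o'$. Moreover $|p_u-p'_u|=K\lambda_{|u|}$, where $K=|o-o'|<\sum_k\lambda_k$.
\item For all $u,w$ we have $|p_u-p'_w|\ge200\max\{\lambda_{|u|},\lambda_{|w|}\}$. The same bound holds for $|p_u-p_w|$ and $|p'_u-p'_w|$ unless $u$ and $w$ are related.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1 -- Parameters.}
Let $B=b^{D+1}/2$. Choose $\eps>0$ with $B\eps^2\le1$ and $K:=1/(4\eps)\ge200+4D$. Put $q=(1-\beta'^2\eps^2)^{1/2}\ge1/2$. Choose an integer $N>D+1$ with
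\[
\frac{\sqrt{N-2}}4-\frac8{1-q}-1\ge200,
\]
and put $\lambda_k=q^{\lfloor k/N\rfloor}$. Then $\sum\lambda_k\ge\eps^{-2}>K$. Choose $J>N$ such that $8\sum_{k>j+J}\lambda_k\le\lambda_j$ for all $j$. A word is \emph{active} if its length is a positive multiple of $N$.

\emph{Step 2 -- Directions.}
We construct $e_u$, $v_u$ and the offsets $U_u=p'_u-p_u$, one generation at a time. Start with $v_\emptyset\perp U_\emptyset$ and $|U_\emptyset|=K$. A vector is \emph{fresh for $w$} if it is orthogonal to all the vectors already constructed for words at tree distance at most $4J$ from $w$. These are boundedly many, so there are enough fresh vectors when $d$ is large.

If the children of $w$ are not active, let $e_{w1},\dots,e_{w(b/2)}$ be orthonormal and fresh for $w$. Active words are treated in groups having a common ancestor $a$, situated $D+1$ generations above them. Choose the $B$ vectors $e_{wi}$, $i\le b/2$, of a group orthonormal, in the span of $U_a$ and of $B$ independent vectors fresh for $a$, with
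\[
e_{wi}\cdot U_a=\eps|U_a| .
\]
This is possible because $B\eps^2\le1$. In both cases define $v_u$ by (G1), and put $U_u=U_{u^-}-(U_{u^-}\cdot v_u)v_u$.

By induction, $v_u$ is a unit vector orthogonal to $U_u$. If $u$ is not active, then $U_u=U_{u^-}$. If $u$ is active, then $U_{u^-}=U_a$ and $U_{u^-}\cdot v_u=\pm\beta'\eps|U_{u^-}|$. Hence $|U_u|=K\lambda_{|u|}$ for all $u$.

A family as in (G1) contains at most one active generation, and its active words belong to a single group. The earlier vectors of the family are orthogonal to the offset used for this group. This proves (G1). To get (G2), put $\ell_u=\frac32\lambda_{|u|}$, $p'_u=p_u+U_u$ and $o'=o+U_\emptyset$, and note that $|U_{u^-}\cdot v_u|\le\lambda_{|u|}/2$.

\emph{Step 3 -- Separation.}
Let $a$ be the last common ancestor of $u$ and $w$. Put $j=|a|$ and assume $n:=|u|-j\ge|w|-j$. If $n\le D$, the words are related, and their vertices in different trees are at distance at least $(K-4D)\lambda_j$.

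Suppose $n>D$. In either tree, the displacement from the vertex $a$ to a descendant is a multiple of $v_a$ plus a combination of the vectors $e_{u'}$ along the path. The coefficient of $e_{u'}$ lies in $[\lambda_{|u'|}/2,4\lambda_{|u'|}]$. Let $m=\min\{n,N\}$. Let $\xi$ be the normalized sum of the $e_{u'}$ on the path to $u$ with $u'$ not active and $j+2\le|u'|\le j+m$.

Project the difference of the two vertices on $\xi$. The vectors just selected contribute at least $\sqrt{m-2}\,\lambda_j/4$. The vector $\xi$ is orthogonal to $v_a$, to $U_a$, and to the other non-active $e_{u'}$ on both paths up to generation $j+J$. The remaining terms contribute at most $8\lambda_j$ in absolute value if $n\le N$, and at most $8\lambda_j/(1-q)+\lambda_j$ otherwise. So the distance is at least $200\lambda_j$.
\end{proof}

\subsection{Construction of the potentials}

We treat the first tree; the second is handled in the same way. Let $E_u=[p_{u^-},p_u]$, and define $h_\emptyset=\ell_\emptyset$ and $h_u=\ell_u+\beta h_{u^-}\le4\lambda_{|u|}$.

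When we discuss a word $u$, lengths and values of functions are measured in the unit $\lambda_{|u|}$. For $z\in\R^d$ and a unit vector $\xi$, put
\[
y=z-p_{u^-},\qquad t_u=e_u\cdot y,\qquad d_u=\dist(z,E_u),\qquad\rho_u=\min\{1,d_u+|\xi-v_u|\}.
\]
The symbol $\avg$ denotes the average over the $b$ children of $u^-$.

\begin{lem}\label{potentials}
For $b$ large there are $C^1$ functions $f_u$ with the following properties.
\begin{enumerate}[(F1)]
\item We have $f_u(p_u)=h_u$, and $\xi\cdot\nabla f_u\le1-c\rho_u^2$ for every unit vector $\xi$.
\item The function $f_\emptyset$ vanishes at $o$ and outside $B_{45}(p_\emptyset)$. For $u\ne\emptyset$, the increment $G_u=f_u-\beta f_{u^-}$ vanishes for $|y|\ge45$. For $|y|\le100$ it has the form $G_u=H_u-\avg H$, where $H_u=0$ on $\{t_u=0\}$ and
\[
|\nabla H_u-a_ue_u|\le C|t_u|
\]
for some function $a_u$ with $|a_u|\le C$.
\end{enumerate}
\end{lem}

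\begin{proof}
\emph{Step 1 -- A model near each edge.}
Fix functions $\psi_\ell$, $\ell\in[1,2]$, that are bounded in $C^{2,1}$, supported in $[-10,10]$ and independent of $\ell$ on $(-\infty,1]$, with
\[
|\psi_\ell|\le3,\qquad\psi_\ell(r)=r\text{ on }[0,\ell],\qquad|\psi_\ell'(r)|\le1-c\min\{1,\dist(r,[0,\ell])^2\}.
\]
Let $\chi(x)=(1-x/1600)_+^4$. Fix smooth cutoffs $\eta_0,\eta_1$ with values in $[0,1]$. The first equals $1$ on $[0,1/4]$ and $0$ beyond $1/2$. The second equals $1$ on $[0,3]$ and $0$ beyond $4$.

Let $w=u^-$, $r=v_u\cdot y$, $y_0=v_w\cdot y$ and $|t|^2=\sum_{i\le b/2}t_{wi}^2$. The quadratic form
\[
\Gamma_u(y)=|y|^2-y_0^2-|t|^2+\tfrac b{b-2}(|t|^2-t_u^2)
\]
is nonnegative and vanishes on the line $\R v_u$. Also $\avg\Gamma=|y|^2-y_0^2$. With $k_w=\ell_w/(400\lambda_{|w|}^2)$, define
\[
\hat f_u=\psi_{\ell_u}(r)\chi(|y|^2-r^2)+\beta\big[h_w\eta_1(|y|)-k_w\Gamma_u(y)\eta_0(|y|)\big].
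\]
For $u=\emptyset$ we omit the bracket. Call the first term $F$ and the second $g$.

With $\zeta=\min\{1,(|y|^2-r^2)/1600\}$, a direct computation gives $|\nabla F|^2\le\psi_{\ell_u}'(r)^2(1-\zeta)+\zeta/2$. Moreover $\nabla F=v_u$ on $E_u$. The function $g$ has $C^{2,1}$ norm at most $C\beta$, and $\nabla g=0$ on $E_u$. Hence $\partial_{v_u}g$ vanishes on $E_u$ together with its gradient. This gives $|\nabla g|\le C\beta\min\{1,d_u\}$ and $|\partial_{v_u}g|\le C\beta\min\{1,d_u^2\}$. For small $\beta$ we conclude that
\begin{equation}\label{slack}
|\nabla\hat f_u|\le1-c\min\{1,d_u^2\},\qquad|\nabla\hat f_u-v_u|\le C\min\{1,d_u\}.
\end{equation}

\emph{Step 2 -- Matching at the vertices.}
The second-order Taylor polynomial of $\hat f_w$ at $p_w$ is $h_w+y_0-k_w(|y|^2-y_0^2)$. Since $\avg r=\beta y_0$, the Taylor polynomial of $\avg\hat f$ at $p_w$ is $\beta$ times the same expression.

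Moreover $\|\avg\hat f\|_{C^{2,1}}\le C\beta$. Indeed, since $|\psi_\ell(r)|\le|r|$, each term of a directional derivative of $F$ of order at most three is bounded by $C|v_u\cdot\xi|$, for a unit vector $\xi$ independent of the child $u$. And $\avg|v_u\cdot\xi|\le\beta+\sqrt{2/b}\le3\beta$.

Put $f_\emptyset=\hat f_\emptyset$. Assume inductively that $|\nabla f_w|\le1$ and that $f_w=\hat f_w$ within distance $\lambda_{|w|}/4$ of $p_w$. Then $\Delta=\beta f_w-\avg\hat f$ satisfies
\[
|\nabla\Delta|\le C\beta\min\{1,|y|^2\},\qquad|\Delta|\le C\beta|y|^3 .
\]
Let $\vartheta_u=\vartheta(r/|y|)\eta_1(|y|)$, where $\vartheta$ is a smooth cutoff equal to $0$ below $0.9$ and to $1$ above $0.95$. For different children of $w$, the supports of these functions meet only at $y=0$. Define
\[
f_u=\hat f_u+\Big(1-\vartheta_u+\frac1{b-1}\sum_{u'\ne u}\vartheta_{u'}\Big)\Delta,
\]
where $u'$ ranges over the children of $w$. Then $\avg f=\beta f_w$.

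We have $f_u=\hat f_u$ on $\{\vartheta_u=1\}$, a set which contains the ball of radius $1/4$ around $p_u$. Outside the interior of this set, $d_u\ge c\min\{1,|y|\}$. Hence $|\nabla(f_u-\hat f_u)|\le C\beta\min\{1,d_u^2\}$ everywhere. So \eqref{slack} holds for $f_u$, with constants that do not depend on the generation, and the induction continues. Property (F1) follows from \eqref{slack} and the identity
\[
2(1-\xi\cdot\nabla f_u)=|\xi-\nabla f_u|^2+1-|\nabla f_u|^2 .
\]

\emph{Step 3 -- The increments.}
We have $G_u=\hat f_u-\avg\hat f-\frac b{b-1}(\vartheta_u-\avg\vartheta)\Delta$, which vanishes for $|y|\ge45$. Since $r=\beta y_0+\beta't_u$, we can write $\hat f_u=\mathcal F_u(t_u,y)$, where $\mathcal F_u$ is bounded in $C^2$ for $|t_u|\le|y|\le100$. If $\beta\le1/100$, then $\mathcal F_u(0,y)$ is the same for all children of $w$. So we may take
\[
H_u=\mathcal F_u(t_u,y)-\mathcal F_u(0,y)-\tfrac b{b-1}\vartheta_u\Delta .
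\]
On the support of $\vartheta_u$ we have $t_u\ge|y|/2$. This gives (F2).
\end{proof}

\subsection{The calibration inequality}

\begin{lem}\label{calib}
If $\alpha$ is close enough to $1$ and $b$ is large enough, then at every point, for every $n$ and all numbers $s_u\in[0,1]$,
\[
\Big|b^{-n\alpha}\sum_{|u|=n}s_u\nabla f_u\Big|\le\Big(b^{-n}\sum_{|u|=n}s_u\Big)^\alpha .
\]
\end{lem}

\begin{proof}
Fix a point $z$ and a unit vector $\xi$.

\emph{Step 1 -- One generation.}
Call a word $w$ \emph{visible} if $|z-p_w|<50\lambda_{|w|}$. By (G3), any two visible words are related. Also $w$ is visible if $d_w\le1$, and $\nabla G_u(z)=0$ unless $u^-$ is visible.

Consider the words $u$ of a given length $j\ge1$ whose parent is visible. By (G1), their vectors $e_u$ are orthonormal up to antipodal pairs. They are orthogonal to the differences between the vertices $p_{u^-}$, so Bessel's inequality gives $\sum t_u^2\le C$. Subtracting averages over siblings does not increase the $\ell^2$ norm. Therefore (F2) gives, for all real numbers $\tau_u$,
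\begin{equation}\label{level}
\Big|\sum_{|u|=j}\tau_u\nabla G_u\Big|\le C\Big(\sum\tau_u^2\Big)^{1/2}.
\end{equation}
Suppose now that $|w|<j$ and $d_w\le1$. Then these vectors $e_u$ are orthogonal to $v_w$ and to $p_{u^-}-z_0$ for all $z_0\in E_w$. If there are any, then $\lambda_j\ge\lambda_{|w|}/2$. Hence
\begin{equation}\label{bessel}
\sum t_u^2\le Cd_w^2 .
\end{equation}
Together with \eqref{level}, this gives for every $w$ with $|w|<j$
\begin{equation}\label{fine}
\Big|\xi\cdot\sum_{|u|=j}\tau_u\nabla G_u\Big|\le C\rho_w\Big(\sum\tau_u^2\Big)^{1/2}.
\end{equation}

Distinct related words of equal length satisfy $v_u\cdot v_{u'}\le\beta^2$. So at most one word in each generation has $\rho_u<1/2$. By (F1), there is an absolute constant $\eta>0$ such that all the others satisfy $\xi\cdot\nabla f_u\le1-\eta$.

\emph{Step 2 -- Choice of a generation.}
Define $s_w$ for $|w|<n$ by averaging over children. Let $k\in\{0,\dots,n\}$ be maximal such that $x:=\sum_{|u|=k}s_u=b^ks_\emptyset$ is at most $\sqrt b$. Since $b\beta=b^\alpha$, the inequality to be proved is $\xi\cdot(Z+Y)\le x^\alpha$, where
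\[
Z=\sum_{|u|=k}s_u\nabla f_u,\qquad Y=\sum_{i=1}^{n-k}b^{-i\alpha}\sum_{|u|=k+i}s_u\nabla G_u .
\]
We have $|Z|\le x$. By \eqref{level} and $\alpha\ge7/8$, we have $|Y|\le Cb^{-3/8}\sqrt x$.

Suppose $x\le1/2$. Either $k=n$ and $Y=0$, or $x>b^{-1/2}$. In both cases $|Z+Y|\le(1+Cb^{-1/8})x$, which is at most $x^\alpha$ for large $b$.

Suppose $x>1$. Then $k\ge1$, and \eqref{level} gives $|Z+Y|\le C\sqrt x+\beta x$. Here $\beta x\le b^{-(1-\alpha)/2}x^\alpha\le x^\alpha/2$ for large $b$. So the inequality holds for $x\ge x_0$, where $x_0>1$ is an absolute constant.

\emph{Step 3 -- The range $1/2\le x\le x_0$.}
We now fix $\alpha$ so close to $1$ that $x-x^\alpha\le\frac\eta2(x-1)$ on $[1,x_0]$. Let $w$ maximize $\xi\cdot\nabla f_w$ in generation $k$. Put $\tau=x-s_w$ and $\delta=1-s_w+\tau$.

The increments have zero average over siblings. So $Y$ does not change if we subtract $1$ from $s_u$ for all the descendants $u$ of $w$. The new coefficients in generation $k+i$ have squared $\ell^2$ norm at most $b^i\delta$. By (F1) and \eqref{fine},
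\[
\xi\cdot(Z+Y)\le x-\eta\tau-cs_w\rho_w^2+Cb^{-3/8}\rho_w\sqrt\delta .
\]
On the other hand, $x^\alpha-x+\eta\tau\ge c_\alpha\delta$ for some $c_\alpha>0$ depending only on $\alpha$. For $x\le1$ this follows from $x^\alpha-x\ge c'_\alpha(1-x)$ and $\delta=1-x+2\tau$. For $x\ge1$ it follows from $x-1\le\tau$ and $\delta\le2\tau$. Finally $s_w\rho_w^2\ge\rho_w^2-\delta$. Therefore, for some $c''_\alpha>0$,
\[
x^\alpha-\xi\cdot(Z+Y)\ge c''_\alpha(\delta+\rho_w^2)-Cb^{-3/8}\rho_w\sqrt\delta,
\]
which is nonnegative for large $b$.
\end{proof}

\subsection{Optimality of the truncations}

\begin{proof}[Proof of Theorem~\ref{counter}]
For each word $u$ of length $n$, let $\PP_n$ send mass $b^{-n}$ from $p_u$ to $o$ along the first tree, and mass $b^{-n}$ from $o'$ to $p'_u$ along the second. By (G1) and (G3), all these endpoints are distinct. With primes denoting the objects of the second tree,
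\[
\E(\PP_n)\le\sum_{|u|\le n}b^{-|u|\alpha}(\ell_u+\ell'_u)=b^{-n\alpha}\sum_{|u|=n}(h_u+h'_u).
\]

Let $V$ be the union of the open balls of centre $p_w$ and radius $50\lambda_{|w|}$, and define $V'$ in the same way. These sets are disjoint by (G3). Each $f_u$ is supported in $V$, so it vanishes at the points $p'_w$. It also vanishes at $o$, by (F2) and by \eqref{bessel} with $w=\emptyset$.

Let $\QQ$ be an optimal plan with the same marginals as $\PP_n$ and with a common orientation $\vec\tau$, as in (K3). Let $b^{-n}s_u(z)$ be the mass of the curves of $\QQ$ that start at $p_u$ and pass through $z$. Along each of them $f_u$ drops from $h_u$ to $0$. Since $b^{-n}\sum_us_u\le\theta_\QQ$, Lemma~\ref{calib} gives
\[
b^{-n\alpha}\sum_{|u|=n}h_u=-\int_Vb^{-n\alpha}\sum_{|u|=n}s_u\nabla f_u\cdot\vec\tau\dd\HH\le\int_V\theta_\QQ^\alpha\dd\HH .
\]
The curves ending at the points $p'_u$ give the same inequality for $h'_u$ and $V'$. Hence $\E(\PP_n)\le\E(\QQ)$, and $\PP_n$ is optimal.

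Parametrized by arc length, the plans $\PP_n$ converge to the plan $\PP$ that follows the infinite branches. Since $|p_u-p'_u|\to0$ as $|u|\to\infty$, the leaves of the two trees have the same distribution $\mu$. So the marginals of $\PP$ are $\mu+\delta_{o'}$ and $\mu+\delta_o$, and $\Wi(\pi_\PP)\le|o-o'|=K$.

The plan $\PP$ has mass $2$, and its curves have length at least $\sum_k\lambda_k$. Hence $\E(\PP)\ge2^\alpha\sum_k\lambda_k>K$, and $\PP$ is not optimal. By Theorem~\ref{main}(i), its energy is infinite.
\end{proof}

\begin{thebibliography}{CDMPP}
\bibitem[BCM05]{BCM05} M. Bernot, V. Caselles, J.-M. Morel, \emph{Traffic plans}, Publ. Mat. 49 (2005), 417--451.
\bibitem[BCM09]{BCM09} M. Bernot, V. Caselles, J.-M. Morel, \emph{Optimal Transportation Networks}, Lecture Notes in Math. 1955, Springer, 2009.
\bibitem[CDM18]{CDM18} M. Colombo, A. De Rosa, A. Marchese, \emph{Improved stability of optimal traffic paths}, Calc. Var. Partial Differential Equations 57 (2018), Art. 28.
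\bibitem[CDM19]{CDM19} M. Colombo, A. De Rosa, A. Marchese, \emph{Stability for the mailing problem}, J. Math. Pures Appl. 128 (2019); arXiv:1801.05624.
\bibitem[CDM21]{CDM21} M. Colombo, A. De Rosa, A. Marchese, \emph{On the well-posedness of branched transportation}, Comm. Pure Appl. Math. 74 (2021); arXiv:1904.03683.
\bibitem[CDMPP]{CDMPP} M. Colombo, A. De Rosa, A. Marchese, P. Pegon, A. Prouff, \emph{Stability of optimal traffic plans in the irrigation problem}, arXiv:2003.11793.
\bibitem[DS07]{DS07} G. Devillanova, S. Solimini, \emph{On the dimension of an irrigable measure}, Rend. Semin. Mat. Univ. Padova 117 (2007).
\bibitem[MM16]{MM16} A. Marchese, A. Massaccesi, \emph{An optimal irrigation network with infinitely many branching points}, ESAIM Control Optim. Calc. Var. 22 (2016); arXiv:1408.2406.
\bibitem[MSM03]{MSM03} F. Maddalena, S. Solimini, J.-M. Morel, \emph{A variational model of irrigation patterns}, Interfaces Free Bound. 5 (2003).
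\bibitem[Peg17]{Peg17} P. Pegon, \emph{On the Lagrangian branched transport model and the equivalence with its Eulerian formulation}, Radon Ser. Comput. Appl. Math. 17, 2017; arXiv:1709.01414.
\bibitem[PS06]{PS06} E. Paolini, E. Stepanov, \emph{Optimal transportation networks as flat chains}, Interfaces Free Bound. 8 (2006).
\bibitem[Tal96]{Tal96} M. Talagrand, \emph{Majorizing measures: the generic chaining}, Ann. Probab. 24 (1996).
\bibitem[Vil09]{Vil09} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem[Xia03]{Xia03} Q. Xia, \emph{Optimal paths related to transport problems}, Commun. Contemp. Math. 5 (2003).
\end{thebibliography}

\end{document}
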